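\documentclass[preprint,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf\large #1}\par\nobreak\noindent}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\noindent}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$}

\begin{document}
\title{Verification of weighted and finitely squeezed graph states\\ with a size-independent number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A client who obtains a resource state from an untrusted server has to check it before computing with it. For stabilizer states, the optimal number of copies is known to be independent of the number $n$ of subsystems. For qubit weighted graph states and finitely squeezed continuous-variable graph states, the worst-case cost of existing local protocols grows with $n$. In this paper, we remove this growth. For every state obtained from a product state by diagonal two-body gates, we construct two rounds of local measurements whose outcomes, multiplied together, have mean exactly equal to the fidelity. Consequently, $\lceil4\epsilon^{-1}\ln(2/\delta)\rceil$ copies certify infidelity $\epsilon$ at significance level $\delta$ against arbitrary attacks. This number is independent of $n$, the graph, the weights, the local dimension, and the squeezing. It is optimal up to a constant factor, even among entangled measurements. The same scaling holds when honest copies have infidelity up to any fixed fraction of $\epsilon$ below one. The method extends to all pure Gaussian states, with an overhead at most linear in the largest squeezing parameter and independent of $n$, and it lowers the cost for sparse hypergraph states. The optical test needs only beam splitters, homodyne detection, displacements, and photon-number parity. We also prove that a verifier limited to Gaussian operations needs $\Omega(n\epsilon^{-2}\log\delta^{-1})$ copies.
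\end{abstract}
\maketitle

\head{INTRODUCTION}
Measurement-based quantum computation (MBQC) consumes an entangled state by local measurements~\cite{RB01,M06}. If the measurements are trusted, a certificate for the state is a certificate for the computation. Many states of interest here are not stabilizer states. Qubit weighted graph states underlie Ising-type instantaneous quantum polynomial-time (IQP) sampling~\cite{BMS16}, and every physical continuous-variable (CV) graph state is only finitely squeezed. This paper concerns the number of copies needed to verify such states.

We consider the following scenario. Bob is supposed to send Alice $N$ registers, each holding an $n$-partite pure state $|\psi\rangle$. We write $\psi\equiv|\psi\rangle\langle\psi|$. An honest Bob sends $\rho_B=\psi^{\otimes N}$, whereas a dishonest one may send any state, with entanglement among the registers and no bound on the energy. Alice can operate on one subsystem at a time and can use earlier outcomes to choose later operations, but she cannot couple two subsystems. She tests $N-1$ registers and keeps one. We say that she certifies infidelity $\epsilon$ at significance level $\delta$ if, for every $\rho_B$ that she accepts with probability at least $\delta$, the kept register conditioned on acceptance has fidelity at least $1-\epsilon$ with $\psi$~\cite{HM15,ZH19a}.

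Takeuchi, Mantri, Morimae, Mizutani, and Fitzsimons~\cite{TMMMF19} used Serfling's bound to verify qudit graph states and infinitely squeezed CV weighted hypergraph states. Their protocol takes $N=O(n^5\log n)$ for infidelity $O(1/n)$ and an inverse polynomial error probability. Zhu and Hayashi~\cite{ZH19a} later showed that $N=O(\nu^{-1}\epsilon^{-1}\log\delta^{-1})$ is enough whenever there is a test of spectral gap $\nu$. This means a test that $\psi$ always passes and that every orthogonal state fails with probability at least $\nu$. Stabilizer states have tests with a constant gap~\cite{PLM18,ZH19a}, and the optimal constant for qubits has recently been found~\cite{Opt26}. Li, Zhu, and Hayashi~\cite{LZH23} added noise tolerance for graph states in prime dimension. Beyond stabilizer states, three problems remain.

First, the known gaps for weighted graph states~\cite{HT19} and hypergraph states~\cite{ZH19b} come from colorings. They equal $1/\chi$, where $\chi$ is the chromatic number (or its fractional version), and can be as small as $1/n$. General single-qubit protocols also have overhead $O(n)$~\cite{HPS24,GHO25}. Constant overhead is known for Haar-typical states~\cite{CLS26}, but this gives no guarantee for a prescribed family. It is also known for phase states if the verifier has an entangling fan-out gate~\cite{P26}.

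Second, finite squeezing is expensive. Reference~\cite{TMMMF19} asked for a protocol that combines it with security against general attacks. Such protocols now exist~\cite{WBCL21,DM24}, but their cost is polynomial in $n$. The recent protocol of Wang~\cite{W26} reaches the scaling $1/\epsilon$ for every pure CV state at fixed $n$. It assumes independent and identically distributed (i.i.d.) copies, and its general guarantee rests on the gap $2^{1-n}$ of Ref.~\cite{LZ25}.

Third, a small gap also limits the noise tolerance. A coloring test may detect honest noise $\chi$ times more often than a well-chosen attack. It is therefore only guaranteed to tolerate infidelity of order $\epsilon/\chi$.

In this paper, we solve all three problems for weighted graph states with arbitrary local input states. We give a local test whose failure operator is exactly $(I-\psi)/2$. A coloring test examines a set of mutually noninteracting vertices. Our test examines all vertices at once, because a two-body phase cancels when both of its ends are flipped. The same idea applies to hypergraph states and, with a further randomization, to all pure Gaussian states.

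Our tests ask more of Alice than those of Ref.~\cite{TMMMF19}. She has to hold a subsystem until its neighbors have undergone a first measurement, as in the adaptive protocol of Ref.~\cite{HT19}, and for CV states she needs a non-Gaussian detector. We prove that the second requirement is unavoidable for a size-independent cost. For Gaussian states, we also give a variant that stores nothing from one mode to the next, at the price of a factor $O(n)$.

\head{RESULTS}
We first define weighted hypergraph states and give a test for them. We then do the same for Gaussian states. Next, we build the verification protocol from these tests and state its soundness. The last three subsections treat optimality, noise, and several target registers.

It is convenient to describe all tests by one parameter $0<\gamma\le1$. We call a two-outcome measurement a {\it $\gamma$-test} for $\psi$ if its failure operator is $Q/2$, where
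\begin{equation}
\label{gtest}
\gamma(I-\psi)\le Q\le I-\psi.
\end{equation}
Its spectral gap is at least $\gamma/2$.

\sub{Weighted hypergraph states}
Let $G=(V,E)$ be a hypergraph with $V=\{1,\ldots,n\}$. Vertex $i$ carries the space $L^2({\cal X}_i)$, where ${\cal X}_i$ is either $\mathbb{R}$ or a finite or countable subset of $\mathbb{R}$. We denote its coordinate by $x_i$. Given arbitrary unit vectors $|\phi_i\rangle$ and real measurable functions $f_e$ of the coordinates in $e$, define
\begin{equation}
\label{state}
|\psi\rangle\equiv U\bigotimes_{i=1}^n|\phi_i\rangle,\qquad U\equiv e^{if(\hat x)},\qquad f\equiv\sum_{e\in E}f_e.
\end{equation}
We call $|\psi\rangle$ a weighted hypergraph state, and a weighted graph state if $|e|\le2$ for all $e$. The definition includes the following cases.
\begin{enumerate}
\item Qudit graph states in any dimension $d$ have uniform $\phi_i$ and $f_{\{i,j\}}=2\pi x_ix_j/d$.
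\item Qubit weighted graph and hypergraph states have $|\phi_i\rangle=|+\rangle$ and $f_e=\Omega_e\prod_{i\in e}x_i$ with real weights $\Omega_e$.
\item Finitely squeezed CV weighted graph and hypergraph states have the same $f_e$ and $\phi_i(x)\propto\exp(-e^{-2r}x^2/2)$. The CV states of Ref.~\cite{TMMMF19} are their non-normalizable limits as $r\to\infty$.
\end{enumerate}
Non-Gaussian inputs, such as finite-energy Gottesman-Kitaev-Preskill (GKP) states~\cite{GKP01}, are allowed as well.

\sub{Exchange test for weighted hypergraph states}
Call $S\subseteq V$ {\it admissible} if $|e\cap S|\le2$ for every $e\in E$. For a graph, $V$ itself is admissible. The exchange test for an admissible $S$ is as follows.
\begin{enumerate}
\item Alice measures $x_j$ for every $j\notin S$. For every $i\in S$, she prepares a local ancilla $|\phi_i\rangle$ with coordinate $y_i$, and measures $a_i=\min(x_i,y_i)$ and $b_i=\max(x_i,y_i)$. Let $S'\equiv\{i\in S:a_i<b_i\}$. At each $i\in S'$, one qubit remains unmeasured. Its Pauli operator $Z_i$ has the value $z_i=1$ for $(x_i,y_i)=(a_i,b_i)$ and $z_i=-1$ for $(x_i,y_i)=(b_i,a_i)$.
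\item Given these outcomes, $f(x)$ is a function $\tilde f(z)$ of $z\in\{\pm1\}^{S'}$. Alice computes the average $\beta_i$ of $z_i\tilde f(z)$ over uniform $z$. On each qubit $i\in S'$, she measures
\begin{equation}
\label{Oi}
O_i\equiv\cos(2\beta_i)X_i-\sin(2\beta_i)Y_i.
\end{equation}
\item The register passes if the product of the outcomes in step 2 is $+1$. An empty product counts as $+1$.
\end{enumerate}
Each $f_e$ depends on at most two of the $z_i$, so four evaluations of each $f_e$ determine all the $\beta_i$.

For qubits with $|\phi_i\rangle=|+\rangle$, no ancilla is needed. Alice draws $S'\subseteq S$ uniformly at random, measures $Z$ outside $S'$, and applies steps 2 and 3 to the original qubits in $S'$. Every qubit is then measured once, projectively.

Let $\chi$ be the least number of colors such that vertices in a common hyperedge have different colors. Call a set of three vertices a {\it linked triple} if some hyperedge contains it. Let $\Delta$ be the largest number of linked triples that contain a single vertex.

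\begin{theorem}[Exchange test]
\label{exchange}
Suppose that $S$ is a random admissible set with $\Pr[i\in S]\ge\gamma$ for all $i$. Then the exchange test is a $\gamma$-test for the state in Eq.~(\ref{state}). In particular:

(a) For every weighted graph state, the choice $S=V$ has failure operator exactly $(I-\psi)/2$.

(b) If $\Delta\ge1$, one can achieve $\gamma=\max\{1/\lceil\chi/2\rceil,\,2/\sqrt{27\Delta}\}$.
\end{theorem}
The proof is in Supplementary Information Section A, and its main step is explained in the METHODS section. In case (a), the product of the outcomes is an unbiased $\pm1$-valued estimator of the fidelity. By Hoeffding's inequality, $\lceil2\epsilon^{-2}\ln(2/\delta)\rceil$ i.i.d.\ copies determine the fidelity to within $\epsilon$ with probability at least $1-\delta$.

\sub{Gaussian states}
We use $[\hat x,\hat p]=i$, so that the vacuum has quadrature variance $1/2$. After local displacements, every pure $n$-mode Gaussian state has the wave function
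\begin{equation}
\label{gauss}
\psi(x)\propto\exp\left(-\tfrac14x^TC^{-1}x+\tfrac i2x^TAx\right),
\end{equation}
where $C>0$ is the position covariance matrix and $A$ is real and symmetric~\cite{MFL11}. Finitely squeezed CV weighted graph states have $C=e^{2r}I/2$, with $A$ the weighted adjacency matrix. If $C$ is not diagonal, the amplitudes are correlated and the state is not of the form (\ref{state}).

Let $\kappa\equiv c_{\max}/c_{\min}$ be the ratio of the extreme eigenvalues of $C$. If the state is made by a passive interferometer from squeezed vacua with parameters at most $r$, these eigenvalues lie in $[e^{-2r}/2,e^{2r}/2]$. In that case $\ln\kappa\le4r$, whatever the number of modes.

\sub{Parity test for Gaussian states}
The parity test is specified by a matrix $\eta={\rm diag}(\eta_1,\ldots,\eta_n)$ with $0\le\eta_i\le1$.
\begin{enumerate}
\item Alice mixes each mode $i$ with a vacuum mode, of coordinate $y_i$, on a beam splitter. The output coordinates are
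\begin{equation}
\label{bs}
m=\sqrt\eta\,x+\sqrt{I-\eta}\,y,\qquad u=\sqrt{I-\eta}\,x-\sqrt\eta\,y.
\end{equation}
She measures each $m_i$ by homodyne detection.
\item With $\Sigma\equiv\sqrt\eta\,C\sqrt\eta+(I-\eta)/2$, she computes
\begin{equation}
\label{means}
\begin{aligned}
\bar x&=C\sqrt\eta\,\Sigma^{-1}m,&\qquad\bar y&=\tfrac12\sqrt{I-\eta}\,\Sigma^{-1}m,\\
\bar u&=\sqrt{I-\eta}\,\bar x-\sqrt\eta\,\bar y,&\bar p&=\sqrt{I-\eta}\,A\bar x.
\end{aligned}
\end{equation}
She displaces the $i$th remaining mode by $(-\bar u_i,-\bar p_i)$ in phase space and measures its photon-number parity.
\item The result of the test is the product of the $n$ parities.
\end{enumerate}

\begin{theorem}[Parity test]
\label{parity}
Let $\psi$ be any state of the form (\ref{gauss}).

(a) If $C$ is diagonal, take $\eta_i=1/(1+2C_{ii})$ and declare failure on the result $-1$. The failure operator is exactly $(I-\psi)/2$.

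(b) For general $C$, draw $\ln v$ uniformly from $[\ln c_{\min},\ln c_{\max}]$ and take all $\eta_i=1/(1+2v)$. On the result $-1$, declare failure with probability $1/2$. This is a $\gamma$-test with $\gamma=1/(2+2\ln\kappa)$.

(c) For general $C$, write $C=LL^T$ with $L$ lower triangular and $L_{ii}>0$. Draw $j\in V$ uniformly, and take $\eta_i=1$ for $i<j$, $\eta_j=1/(1+2L_{jj}^2)$, and $\eta_i=0$ for $i>j$. With the failure rule of (b), this is a $\gamma$-test with $\gamma=1/(2n)$. In this test, the measurement of each mode $i$ can be completed before mode $i+1$ arrives.
\end{theorem}
The proof is in Supplementary Information Section B. For a CV graph state with squeezing $r$, the settings in (a) reduce to
\begin{equation}
\eta_i=\frac1{1+e^{2r}},\qquad\bar u=m\sinh r,\qquad\bar p=\frac{e^r}2Am.
\end{equation}
Alice needs no squeezed light of her own.

\sub{Main protocol}
Fix a $\gamma$-test for $\psi$ and integers $N\ge2$ and $0\le k<N$.
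\begin{enumerate}
\item Bob sends a state $\rho_B$ of $N$ registers.
\item Alice privately picks one register uniformly at random as the target. She applies the $\gamma$-test to each of the others, with fresh randomness each time.
\item Let $K$ be the number of failed tests. She accepts the target if $K\le k$.
\end{enumerate}
She can pick the target in advance and process the registers one after another. The protocol has perfect completeness, because $Q|\psi\rangle=0$ forces $K=0$ when $\rho_B=\psi^{\otimes N}$. For $0<\delta<1$, put $\ell\equiv\ln(2/\delta)$.

\begin{theorem}[Soundness]
\label{sound}
Let $\rho_B$ be arbitrary, and let ${\cal A}\subseteq\{0,\ldots,k\}$ satisfy $\Pr[K\in{\cal A}]\ge\delta$. The averaged state $\rho_{\rm tgt}$ of the target, conditioned on $K\in{\cal A}$, obeys
\begin{equation}
\label{soundeq}
\langle\psi|\rho_{\rm tgt}|\psi\rangle\ge1-\frac{2\left(k+2\sqrt{k\ell}+2\ell\right)}{\gamma N}.
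\end{equation}
\end{theorem}
The choice ${\cal A}=\{0,\ldots,k\}$ gives the guarantee defined in the INTRODUCTION. One may instead let ${\cal A}$ consist of the accepted values of $K$ whose conditional states violate Eq.~(\ref{soundeq}). The theorem shows that these values have total probability below $\delta$, which is a guarantee of the type used in Ref.~\cite{TMMMF19}.

Bounds with this scaling are due to Refs.~\cite{ZH19a,LZH23}, as is the insight that a test should pass a bad register with constant probability. The new ingredient in our protocol is the tests. For completeness, Supplementary Information Section C gives a short direct proof that covers infinite dimensions and every $\gamma$.

\sub{Resource efficiency}
With $k=0$, Theorem~\ref{sound} certifies infidelity $\epsilon$ at significance level $\delta$ from
\begin{equation}
\label{cost}
N=\left\lceil\frac4{\gamma\epsilon}\ln\frac2\delta\right\rceil
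\end{equation}
registers. For every weighted graph state, $\gamma=1$. For example, $N=2120$ is enough for $\epsilon=\delta=0.01$ at any size and any squeezing.

On a complete qubit graph with general weights, which is the case arising in Ising-type IQP sampling, the gap rises from the value $1/n$ of Ref.~\cite{HT19} to $1/2$. The measurements are of the same kind as in that work: $Z$ measurements followed by adaptive equatorial measurements. For general pure Gaussian states with squeezing at most $r$, we have $1/\gamma\le2+8r$.

For hypergraph states, the overhead is $O(\min\{\chi,\sqrt\Delta\})$ in place of $\chi$. As an example, in a Steiner triple system every pair of vertices lies in exactly one hyperedge of size three. Then $\chi=n$ and $\Delta=(n-1)/2$, so the overhead falls from $n$ to $O(\sqrt n)$. For a complete graph with a bounded number of additional three-vertex hyperedges at each vertex, it falls from $n$ to $O(1)$. Dense hypergraphs with $\Delta=\Theta(n^2)$ gain nothing from our bound.

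At the parameters of Ref.~\cite{TMMMF19}, namely $\epsilon=\Theta(1/n)$ and $\delta=1/{\rm poly}(n)$, Eq.~(\ref{cost}) gives $O(n\log n)$ for all weighted graph states. It gives $O(n^2\log n)$ for all weighted hypergraph states, and also for all pure Gaussian states when Alice uses the memoryless test of Theorem~\ref{parity}(c).

We now turn to lower bounds. By a {\it Gaussian verifier} we mean one who performs a finite sequence of Gaussian state preparations, Gaussian unitaries, and homodyne measurements, with arbitrary classical randomness and feed-forward. These operations may act jointly on all the tested registers.

\begin{theorem}[Lower bounds]
\label{lower}
Let $0<\epsilon\le1/4$. Suppose that a protocol keeps one untouched register out of $N$, accepts $\psi^{\otimes N}$ with probability at least $1/2$, and certifies infidelity $\epsilon$ at significance level $\delta$.

(a) Whatever measurements it uses, $N\ge\dfrac1{4\epsilon}\ln\dfrac1{2\delta}$.

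(b) If $\psi$ is a pure $n$-mode Gaussian state and the verifier is Gaussian, $N\ge\dfrac n{16\epsilon^2}\ln\dfrac1{4\delta}$.
\end{theorem}
The proof is in Supplementary Information Section D. Part (a) is standard~\cite{PLM18,ZH19a}. It shows that Eq.~(\ref{cost}) with $\gamma=1$ is optimal up to a constant factor for $\delta\le1/4$. Part (b) shows that no finite-squeezing version of a homodyne protocol such as that of Ref.~\cite{TMMMF19} can match it.

\sub{Robustness}
A positive threshold $k$ lets Alice accept an honest but noisy server.

\begin{theorem}[Robustness]
\label{robust}
Let $0<s\le1$ and $0<\epsilon<1$, and set
\begin{equation}
N=\left\lceil\frac{50\,\ell}{s^2\gamma\epsilon}\right\rceil,\qquad k=\left\lfloor\left(1-\frac s2\right)\frac{\gamma\epsilon N}2\right\rfloor.
\end{equation}
The protocol then certifies infidelity $\epsilon$ at significance level $\delta$. If the registers are independent and each has infidelity at most $(1-s)\gamma\epsilon$, it accepts with probability at least $1-\delta$.
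\end{theorem}
The proof is in Supplementary Information Section E. For weighted graph states, the tolerated infidelity $(1-s)\epsilon$ can be arbitrarily close to the certified one, whatever the form of the noise within a register. Thus the robustness obtained for stabilizer graph states in Ref.~\cite{LZH23} holds for the whole class.

\sub{Verification of multiple quantum states}
If Alice wants $\tilde n$ copies, she can group Bob's registers into blocks of $\tilde n$ and verify $|\psi\rangle^{\otimes\tilde n}$ as a single state. Taking tensor powers preserves the forms (\ref{state}) and (\ref{gauss}), as well as $\chi$, $\Delta$, and $\kappa$. Hence the values of $\gamma$ in Theorem~\ref{exchange}(a,b) and Theorem~\ref{parity}(a,b) do not change. A total of $\tilde n\lceil4\ell/(\gamma\epsilon)\rceil$ copies then certifies a joint fidelity of $1-\epsilon$. For weighted graph states, joint infidelity $O(\tilde n/n)$ at inverse polynomial $\delta$ costs $O(n\log n)$ copies. The corresponding figure in Theorem 2 of Ref.~\cite{TMMMF19} is $O(n^5\log n)$.

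\head{DISCUSSION}
We have shown that local measurements verify any weighted graph state, discrete or continuous, with the same number of copies as a projection onto the state, up to a constant factor.

The protocol yields verifiable blind quantum computing with finite-energy CV resources in the measurement-only setting~\cite{MF13}. The server sends copies of a public resource state, and the client runs the main protocol and computes on the target. The client sends no messages, so blindness follows from no-signaling. If the acceptance probability is at least $\delta$, the accepted target is within trace distance $\sqrt\epsilon$ of $\psi$. The same bound therefore holds for the total variation distance between the actual and intended outputs. The reference here is the computation on the finite-energy state $\psi$, whose intrinsic errors still have to be handled by error correction.

Our guarantees assume ideal, trusted measurements. Parity detection is sensitive to photon loss, and a loss-tolerant version would be valuable in practice. For non-Gaussian inputs such as GKP states, the exchange test requires trusted copies of the single-mode states $\phi_i$ and nonlinear local measurements. We have not given a linear-optical implementation for that case.

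Three questions remain open. Can the factor $\ln\kappa$ be removed for general Gaussian states? Can a constant gap be reached for all weighted graph states when subsystems must be measured in their order of arrival? Do dense hypergraph states have local tests with constant gap and efficient classical processing?

\head{METHODS}
Our main tool is the following identity.
\begin{lemma}
\label{factor}
Let $\tilde f(z)=\alpha+\sum_i\beta_iz_i+\sum_{i<j}J_{ij}z_iz_j$ have real coefficients. Then
\begin{equation}
e^{i\tilde f(Z)}\Big(\bigotimes_iX_i\Big)e^{-i\tilde f(Z)}=\bigotimes_i\big[\cos(2\beta_i)X_i-\sin(2\beta_i)Y_i\big].
\end{equation}
\end{lemma}
{\it Proof.} Conjugation by $\bigotimes_iX_i$ changes the sign of every $Z_i$. The left-hand side therefore equals $e^{i[\tilde f(Z)-\tilde f(-Z)]}\bigotimes_iX_i$. The constant and quadratic terms are even, so $\tilde f(Z)-\tilde f(-Z)=2\sum_i\beta_iZ_i$. Finally, $e^{2i\beta Z}X=\cos(2\beta)X-\sin(2\beta)Y$.\done

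To see how the lemma is used, suppose that Alice could undo $U$. She could then compare the result with her own copy of the product state $\bigotimes_i\phi_i$ by measuring the swap operator $F$, whose mean is the fidelity~\cite{BCWW01}. Equivalently, she would measure $UFU^\dagger$ on the register and the ancillas. The operator $F$ is a product of local swaps, a fact used in many-body interferometry~\cite{AJ04}, but $UFU^\dagger$ is not a product. The first round of the exchange test repairs this. It commutes with both $U$ and $F$, and it reduces each vertex to at most one qubit. Any two-body phase is a quadratic polynomial on these qubits, so Lemma~\ref{factor} turns $UFU^\dagger$ into a product of single-qubit observables.

The ancilla-free version samples a random element of the group generated by the operators $UX_iU^\dagger$ with $i\in S$. It thus extends random stabilizer sampling~\cite{FL11,PLM18} to a group whose elements are not tensor products. Cancellations like the one in Lemma~\ref{factor} are familiar from exact calculations of correlations in weighted graph states~\cite{D05}.

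For Gaussian states, homodyne detection leaves a pure Gaussian state with a known center in phase space. This state is invariant under reflection through its center, and the reflection is a product of displaced parity operators~\cite{R77}. An excitation of a collective mode is detected best when the noise of the first measurement matches the variance of that mode. Choosing the noise on a logarithmic scale serves all collective modes together, which is the origin of the factor $\ln\kappa$.

\head{DATA AVAILABILITY}
This work is analytical and involves no experimental or numerical data.

\newpage
\head{Supplementary Information}
Sections A to E prove Theorems~\ref{exchange} to \ref{robust}, in that order.

\sub{A. Proof of Theorem~\ref{exchange}}
{\it Proof.} Fix an admissible set $S$. For $i\in S$, sorting the two coordinates gives a unitary identification
\begin{equation}
L^2({\cal X}_i\times{\cal X}_i)\cong L^2(\{a_i=b_i\})\oplus\big[L^2(\{a_i<b_i\})\otimes\mathbb{C}^2\big].
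\end{equation}
The first summand is absent if ${\cal X}_i=\mathbb{R}$. The swap $F_i$ of vertex $i$ with its ancilla is the identity on the first summand and $I\otimes X$ on the second. The total space is thus a direct integral over the outcomes of step 1, with fibers $(\mathbb{C}^2)^{\otimes S'}$.

On each fiber, $F_S\equiv\prod_{i\in S}F_i$ acts as $\bigotimes_{i\in S'}X_i$, and $U$ acts as $e^{i\tilde f(Z)}$. By admissibility, each $f_e$ depends on at most two signs. Hence $\tilde f$ is a multilinear polynomial of degree at most two, and its linear coefficients are the $\beta_i$ of step 2. By Lemma~\ref{factor}, $UF_SU^\dagger$ acts on the fiber as $\bigotimes_{i\in S'}O_i$. For any input, the mean of the product of Alice's outcomes is therefore the expectation value of $UF_SU^\dagger$.

Let $\Pi_i\equiv|\phi_i\rangle\langle\phi_i|$ act on vertex $i$. The partial expectation of $F_i$ in the ancilla state $|\phi_i\rangle$ is $\Pi_i$, and $U$ does not act on the ancillas. For a register in the state $\rho$, the mean of the product is thus ${\rm Tr}[W_S\rho]$, where
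\begin{equation}
\label{WS}
W_S=U\Big(\prod_{i\in S}\Pi_i\Big)U^\dagger.
\end{equation}
In the ancilla-free version, Lemma~\ref{factor} shows in the same way that Alice measures $U(\prod_{i\in S'}X_i)U^\dagger$. Averaging over $S'\subseteq S$ gives Eq.~(\ref{WS}) again, since $(I+X)/2=|+\rangle\langle+|$.

The failure operator is therefore $Q/2$ with $Q=I-\Ex W_S$. The projectors $U\Pi_iU^\dagger$ commute. Consider the joint eigenspace on which they vanish exactly for $i\in D$. On this space, $Q$ equals $\Pr[S\cap D\ne\emptyset]$. For $D=\emptyset$, the space is spanned by $|\psi\rangle$ and the value is $0$. For every other $D$, the value lies in $[\gamma,1]$. This proves Eq.~(\ref{gtest}), and taking $S=V$ proves (a).

For (b), note first that a union of two color classes is admissible. Grouping the classes into $\lceil\chi/2\rceil$ groups of at most two and picking a group uniformly gives $\gamma=1/\lceil\chi/2\rceil$. Alternatively, put each vertex into a set $S_0$ independently with probability $p=1/\sqrt{3\Delta}$. Obtain $S$ by deleting every vertex that belongs to a linked triple inside $S_0$. Then $S$ contains no linked triple, so it is admissible. By the union bound,
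\begin{equation}
\Pr[i\in S]\ge p(1-\Delta p^2)=\frac2{\sqrt{27\Delta}}.
\end{equation}
Alice uses the better of the two choices.\done

\sub{B. Proof of Theorem~\ref{parity}}
{\it Proof.} Let $W_\eta$ be the operator whose expectation value is the mean result of the parity test. We first diagonalize it for an arbitrary $\eta$.

Let $\Psi$ be the product of $\psi(x)$ and the vacuum wave function in $y$. Choose a real square matrix $L$ with $LL^T=C$, and put $\xi=L^{-1}x$ and $\zeta=\sqrt2\,y$. Under the density $|\Psi|^2$, the vector $w=(\xi,\zeta)$ is standard normal in $\mathbb{R}^{2n}$. We have $m=Bw$, where
\begin{equation}
B=\Big(\sqrt\eta\,L\quad\sqrt{(I-\eta)/2}\Big),\qquad BB^T=\Sigma.
\end{equation}
The matrix $B$ has rank $n$, because $w\mapsto(m,u)$ is invertible. Let $P=B^T\Sigma^{-1}B$ be the orthogonal projector onto its row space. By Eq.~(\ref{means}), the point $Pw$ has coordinates $(\bar x,\bar y)$, or equivalently $(m,\bar u)$. Hence the orthogonal map
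\begin{equation}
w\mapsto w'=(\xi',\zeta')\equiv(2P-I)w
\end{equation}
fixes $m$, sends $u$ to $2\bar u-u$, and sends $x$ to $x'=2\bar x-x$.

The product of the displaced parities, controlled on $m$, is the operator $R$ given by
\begin{equation}
\label{Rdef}
(R\Phi)(m,u)=e^{2i\bar p\cdot(u-\bar u)}\,\Phi(m,2\bar u-u).
\end{equation}
We claim that $R\Psi=\Psi$. The moduli agree because $|w'|=|w|$. The phases agree because $x-\bar x=\sqrt{I-\eta}\,(u-\bar u)$, so that
\begin{equation}
\tfrac12x^TAx-\tfrac12x'^TAx'=2(x-\bar x)^TA\bar x=2\bar p\cdot(u-\bar u).
\end{equation}
Since $\psi(x)$ vanishes nowhere, every input vector has the form $\psi(x)h(\xi)$, with $h$ square integrable under the standard normal law. Equation~(\ref{Rdef}) and the claim give $R[\Psi h(\xi)]=\Psi h(\xi')$. Therefore
\begin{equation}
\langle\psi h_1|W_\eta|\psi h_2\rangle=\Ex\big[h_1(\xi)^*h_2(\xi')\big].
\end{equation}
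The vectors $\xi$ and $\xi'$ are jointly Gaussian, each is standard normal, and their cross-covariance is the symmetric contraction
\begin{equation}
\label{Gamma}
\Gamma=2L^T\sqrt\eta\,\Sigma^{-1}\sqrt\eta\,L-I.
\end{equation}
Take orthonormal coordinates in which $\Gamma={\rm diag}(t_1,\ldots,t_n)$. The pairs $(\xi_i,\xi_i')$ are then independent and have correlations $t_i$. The normalized Hermite polynomials satisfy Mehler's identity $\Ex[H_a(\xi_i)H_b(\xi_i')]=\delta_{ab}t_i^a$, with $0^0=1$. Thus the vectors $|{\bf a}\rangle\equiv\psi\prod_iH_{a_i}(\xi_i)$, for ${\bf a}\in\{0,1,\ldots\}^n$, form an orthonormal basis in which
\begin{equation}
\label{spec}
W_\eta|{\bf a}\rangle=\Big(\prod_it_i^{a_i}\Big)|{\bf a}\rangle,\qquad|{\bf 0}\rangle=|\psi\rangle.
\end{equation}

(a) Here $\eta C=(I-\eta)/2$, so $\Sigma=2\eta C$ and $\Gamma=0$. Equation~(\ref{spec}) gives $W_\eta=\psi$, and the failure operator is $(I-\psi)/2$.

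In (b) and (c), the failure operator is $Q/2$ with $Q=(I-\Ex W_\eta)/2$. It is enough to show that $\Ex W_\eta$ has norm at most $1-2\gamma$ on the orthogonal complement of $|\psi\rangle$.

(b) Take $L=C^{1/2}$. Since $(1-\eta_i)/(2\eta_i)=v$, Eq.~(\ref{Gamma}) gives $\Gamma=(C-vI)(C+vI)^{-1}$. The basis $|{\bf a}\rangle$ can therefore be chosen independently of $v$. Let $c_i$ be the eigenvalues of $C$ and let $\Lambda=\ln\kappa$. If $\Lambda=0$, then $\Gamma=0$ and we are done. Otherwise, we use
\begin{equation}
1-|t_i|=\frac2{1+e^{|\ln v-\ln c_i|}}\ge e^{-|\ln v-\ln c_i|}.
\end{equation}
The point $\ln c_i$ divides the sampling interval into pieces of lengths $\Lambda_1$ and $\Lambda_2$, with $\Lambda_1+\Lambda_2=\Lambda$. Hence
\begin{equation}
\Ex(1-|t_i|)\ge\frac{(1-e^{-\Lambda_1})+(1-e^{-\Lambda_2})}\Lambda\ge\frac{1-e^{-\Lambda}}\Lambda\ge\frac1{1+\Lambda}.
\end{equation}
For ${\bf a}\ne{\bf 0}$, pick $i$ with $a_i\ge1$. The eigenvalue of $\Ex W_\eta$ on $|{\bf a}\rangle$ has modulus at most $\Ex|t_i|\le1-1/(1+\Lambda)$, as required.

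(c) Take the triangular $L$. For $i<j$ we have $m_i=x_i$, and these variables span the same linear forms as $\xi_1,\ldots,\xi_{j-1}$. Modulo these forms, $m_j$ is a nonzero multiple of $\xi_j+\zeta_j$, because $\eta_jL_{jj}^2=(1-\eta_j)/2$. For $i>j$, $m_i$ is a multiple of $\zeta_i$. This identifies $P$ and gives
\begin{equation}
\Gamma={\rm diag}(1,\ldots,1,0,-1,\ldots,-1),
\end{equation}
with the zero in position $j$. The basis $|{\bf a}\rangle$ is the same for all $j$. For ${\bf a}\ne{\bf 0}$, the eigenvalue in Eq.~(\ref{spec}) vanishes for at least one $j$. Its average thus has modulus at most $1-1/n$, as required.

It remains to check the order of the measurements. For $i<j$, the mode $u_i$ is Alice's own vacuum and $\bar u_i=\bar p_i=0$. Its parity is always $+1$, so she only measures $x_i$. For $i\ge j$, the numbers $\bar u_i$ and $\bar p_i$ depend only on $m_1,\ldots,m_j$, because the later $m_i$ are independent vacuum noise. She can therefore measure the parity of $u_j$ as soon as $m_j$ is known, and that of each later mode on arrival.\done

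\sub{C. Proof of Theorem~\ref{sound}}
{\it Proof.} The conditional state of the target depends on the tests only through their POVM elements. We may therefore replace each test by two steps. First, measure $\{Q,I-Q\}$ and call the register {\it marked} on the outcome $Q$. Second, toss a fair coin and call a marked register {\it caught} on heads. A tested register fails exactly when it is caught. For the analysis, apply both steps to the target as well. All registers are now treated alike, so the position of the target is uniform and independent of all marks and coins.

Let $M_1$ be the number of caught registers, and $M_0$ the number of marked registers that are not caught. If the target is not caught, then $K=M_1$. The coin of the target affects neither $K$ nor the mark of the target. Hence
\begin{align}
\Pr[K\in{\cal A},\ \text{target marked}]&=\frac2N\,\Ex\big[M_0\,{\bf 1}_{M_1\in{\cal A}}\big],\\
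\Pr[K\in{\cal A},\ \text{target unmarked}]&=\frac1N\,\Ex\big[(N-M_0-M_1)\,{\bf 1}_{M_1\in{\cal A}}\big].
\end{align}
Put $q=\Pr[M_1\in{\cal A}]$. The sum of the two lines is at most $2q$, so $q\ge\delta/2$. Let $\bar M_0$ and $\bar M_1\le k$ be the means conditioned on $M_1\in{\cal A}$, and put $g=\bar M_0-\bar M_1$. Dividing the first line by the sum gives
\begin{equation}
\label{ratio}
{\rm Tr}[Q\rho_{\rm tgt}]=\frac{2(\bar M_1+g)}{N+g}.
\end{equation}
If $g\le0$, this is at most $2\bar M_1/N\le2k/N$, since $\bar M_1<N$.

Suppose now that $g>0$. Given the marks, $M_0-M_1$ is a sum of $M_0+M_1$ independent uniform signs. From $\cosh\lambda\le e^{\lambda^2/2}$, we obtain
\begin{equation}
\Ex\exp\big[\lambda(M_0-M_1)-\tfrac12\lambda^2(M_0+M_1)\big]\le1
\end{equation}
for every real $\lambda$. Restricting to $M_1\in{\cal A}$ and applying Jensen's inequality yields
\begin{equation}
\lambda g-\tfrac12\lambda^2(g+2\bar M_1)\le\ln(1/q)\le\ell.
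\end{equation}
The choice $\lambda=g/(g+2\bar M_1)$ gives $g^2\le2\ell(g+2k)$. Thus $g\le\ell+\sqrt{\ell^2+4k\ell}\le2\ell+2\sqrt{k\ell}$, and Eq.~(\ref{ratio}) is at most $2(k+g)/N$.

In both cases, ${\rm Tr}[Q\rho_{\rm tgt}]\le2(k+2\sqrt{k\ell}+2\ell)/N$. The inequality $Q\ge\gamma(I-\psi)$ completes the proof.\done

\sub{D. Proof of Theorem~\ref{lower}}
{\it Proof.} On the input $\sigma^{\otimes N}$, the kept register is in the state $\sigma$ whatever the outcomes are. If $\langle\psi|\sigma|\psi\rangle<1-\epsilon$, this input must therefore be accepted with probability below $\delta$.

(a) Take $\sigma=(1-2\epsilon)\psi+2\epsilon\psi^\perp$, where $\psi^\perp$ is a state orthogonal to $\psi$. Since $\sigma^{\otimes N}\ge(1-2\epsilon)^N\psi^{\otimes N}$, we get $\delta>(1-2\epsilon)^N/2\ge e^{-4\epsilon N}/2$.

(b) Write $|\psi\rangle=U_0|0\rangle^{\otimes n}$ with a Gaussian unitary $U_0$. Let $\theta$ be the single-mode thermal state with mean photon number $2\epsilon/n$, and take $\sigma=U_0\theta^{\otimes n}U_0^\dagger$. Its fidelity with $\psi$ is
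\begin{equation}
(1+2\epsilon/n)^{-n}\le(1+2\epsilon)^{-1}<1-\epsilon.
\end{equation}
The Wigner functions of $\psi$ and $\sigma$ are Gaussian densities on $\mathbb{R}^{2n}$ with equal means. Their covariance matrices differ by the factor $v=1+4\epsilon/n$. The relative entropy of the first with respect to the second is
\begin{equation}
\label{KL}
n\left(\ln v-1+\frac1v\right)\le\frac n2(v-1)^2=\frac{8\epsilon^2}n.
\end{equation}

We now use the standard phase-space description of Gaussian operations~\cite{ME12,V13}. Adding a Gaussian ancilla appends independent Gaussian coordinates. A Gaussian unitary acts as an affine map. Homodyne detection of a mode reads one coordinate and discards its conjugate. For both inputs, the verifier's record is thus the output of one and the same randomized classical procedure, applied to a sample from the input Wigner function.

Let $p\ge1/2$ and $q<\delta$ be the acceptance probabilities of $\psi^{\otimes N}$ and $\sigma^{\otimes N}$. Additivity and data processing for the relative entropy, together with Eq.~(\ref{KL}), give
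\begin{equation}
\frac{8N\epsilon^2}n\ge p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}\ge p\ln\frac1q-\ln2\ge\frac12\ln\frac1{4\delta}.
\end{equation}
This is the stated bound.\done

\sub{E. Proof of Theorem~\ref{robust}}
{\it Proof.} Put $\tau=\gamma\epsilon N/2$. Then $\ell\le s^2\tau/25$ and $k\le(1-s/2)\tau$, so
\begin{equation}
k+2\sqrt{k\ell}+2\ell\le\left(1-\frac s2+\frac{2s}5+\frac{2s^2}{25}\right)\tau\le\tau.
\end{equation}
Theorem~\ref{sound} therefore bounds the infidelity by $2\tau/(\gamma N)=\epsilon$.

For the second claim, fix the position of the target. Since $Q\le I-\psi$, each tested register fails with probability at most $(1-s)\gamma\epsilon/2$. Thus $K$ is a sum of independent Bernoulli variables with $\Ex K\le(1-s)\tau$. Rejection requires $K>(1-s/2)\tau$, and hence $K-\Ex K\ge s\tau/2$. Bernstein's inequality states that
\begin{equation}
\Pr[K-\Ex K\ge t]\le\exp\left[-\frac{t^2}{2(\Ex K+t/3)}\right].
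\end{equation}
For $t=s\tau/2$ we have $\Ex K+t/3\le\tau$. The rejection probability is therefore at most $e^{-s^2\tau/8}\le e^{-25\ell/8}<\delta$.\done

\end{document}
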